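\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\title{Trading Networks and List Colouring of Two Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galvin proved that the list chromatic index of a bipartite multigraph equals its chromatic index. The same equality has been conjectured for the common independent sets of any two matroids. We prove it for gammoids: if each of two gammoids is $k$-colourable, then lists of size $k$ suffice. The best previous bound was $2k-2$. Each colour class is obtained as a stable outcome of a trading network. The method works online, runs in polynomial time, and allows shorter lists where the matroids are sparse. We then show that the general conjecture is false for every $k\ge2$, already for a graphic matroid and a partition matroid. Together the two results give the exact domain of the equality among binary matroids. We also prove the equality for branchings in directed graphs.
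\end{abstract}

\section{Introduction}

Many scheduling problems have constraints on two sides. Jobs done on the same day must share one system of suppliers and one system of outlets, and each job is available only on certain days. Suppose that $k$ days are enough when all jobs are available on the same days. Is it enough for each job to be available on some $k$ days of its own? When each side is described by a matroid, this is the \emph{list colouring problem for two matroids}.

The starting point is the theorem of \citet{Galvin}, which gives a positive answer for two partition matroids, that is, for the edges of a bipartite multigraph. \citet{Seymour} gave a positive answer for a single arbitrary matroid. Whether the answer is positive for every pair of matroids was asked by Kir\'aly \citep{KP,Kiraly}, and the question was taken up by \citet{BSY}, \citet{ABGK} and \citet{Guo}. We call the affirmative statement the \emph{list colouring conjecture for two matroids}. It is known for transversal matroids, for matroids of rank two, and for the union of two arborescences \citep[see][]{KP,BSY}. For arbitrary pairs, lists of size $2k$ suffice \citep{ABGK,BG}.

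A natural test case is that of \emph{gammoids}, in which a set of jobs is feasible if it can be served by disjoint paths in a network. Gammoids include partition, transversal and laminar matroids and the cycle matroids of series-parallel graphs. Their ordinary colourings are well understood: two $k$-colourable gammoids have a common $k$-colouring \citep{DM}. For lists, \citet{BSY} obtained the bound $2k-2$ by replacing each gammoid with a more restrictive partition matroid and applying Galvin's theorem. They also showed that such a replacement cannot do better than $2k-2$.

We prove that lists of size $k$ suffice for gammoids. Instead of replacing the two networks, we join them and let their vertices trade. The idea comes from \citet{FJTT}, who extended the supply chains of \citet{Ostrovsky} to networks with cycles. In their model, intermediaries regard contracts on the same side as substitutes, and a single isotone operator on the offers to buyers and sellers produces a stable outcome for the whole network. We use one such outcome for each colour. The outcome chooses the jobs and their routes together, so a job can be rerouted as other jobs are coloured.

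The difficulty is that the number of colours is unlimited and every colour needs the whole network. We therefore replenish the market after each round. We show that preferences can be arranged so that every intermediary balances its trade in every round, while each rejected job moves closer to the front of a queue. This invariant is the main new step.\footnote{We need the operator of \citet{FJTT} only for intermediaries of unit capacity. We split each of them into a buyer and a seller, after which a fixed point is a stable matching in the sense of \citet{GS}. A related splitting appears in \citet{Fleiner14}, and the fixed-point view of stable matchings is developed in \citet{Fleiner03}. Charging each rejection to a preferred contract is Galvin's idea.}

Substitutability also indicates where the conjecture should fail. In the cycle matroid of $K_4$, offering one edge can force the acceptance of another that had to be rejected before. Using $K_4$, we construct a counterexample to the conjecture for every $k\ge2$. Since the binary matroids with no $M(K_4)$ minor are gammoids, the positive and negative results meet exactly in the binary case. Finally, we prove the conjecture for branchings, for every $k$. This last result uses the polynomial method rather than a fixed point.

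Section~\ref{sec:model} sets up matroids, colourings and markets. Section~\ref{sec:main} states the results for gammoids. Section~\ref{sec:beyond} treats the counterexample and branchings, and Section~\ref{sec:conclusion} lists what remains open. Appendix~\ref{app:previous} compares our bounds with earlier ones, and Appendix~\ref{app:proofs} contains the proofs.

\section{Model}\label{sec:model}

\subsection{Ingredients}

Let $M_1$ and $M_2$ be loopless matroids on a finite non-empty set $E$. We use the terminology of \citet{Oxley}. A matroid $M$ is \emph{$k$-colourable} if its ground set is a union of $k$ independent sets, and $\chi(M)$ is the least such $k$. By a theorem of \citet{Edmonds}, a matroid with rank function $r$ is $k$-colourable if and only if $|Y|\le k\,r(Y)$ for every subset $Y$. A colouring with $k$ colours can then be found in polynomial time with an independence oracle.

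\begin{definition}
A colouring of $E$ is \emph{proper} if every colour class is independent in both $M_1$ and $M_2$. The \emph{chromatic number} $\chi(M_1,M_2)$ is the least number of colours in a proper colouring. The \emph{list chromatic number} $\chi_\ell(M_1,M_2)$ is the least $k$ such that, for all lists $L(e)$ of size $k$, some proper colouring gives each $e\in E$ a colour from $L(e)$.
\end{definition}

Taking identical lists shows that
\begin{equation}\label{eq:trivial}
\chi_\ell(M_1,M_2)\ \ge\ \chi(M_1,M_2)\ \ge\ \max\{\chi(M_1),\chi(M_2)\}.
\end{equation}
The conjecture asserts that the first inequality is always an equality. In this paper a \emph{partition matroid} is given by a partition of $E$ into classes, and a set is independent if it has at most one element in each class.

\subsection{Gammoids}

Let $(V,A)$ be a directed graph, possibly with cycles, and let $E,T\subseteq V$. Call $I\subseteq E$ independent if there are $|I|$ vertex-disjoint directed paths from $I$ to $T$, where a path may consist of one vertex. A matroid that arises in this way is a \emph{gammoid}, and $(V,A,T)$ is a \emph{representation} of it. Minors of gammoids are gammoids \citep{IP}.

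\begin{definition}
A \emph{routing} of $I\subseteq E$ is an injective map $\sigma:V\setminus T\to V\setminus I$ such that, for each $v\in V\setminus T$, either $\sigma(v)=v$ or $(v,\sigma(v))\in A$.
\end{definition}

The following observation is due to \citet{IP}. We include its short proof.

\begin{lemma}\label{lem:routing}
A set $I\subseteq E$ is independent if and only if it has a routing.
\end{lemma}

\begin{proof}
Given disjoint paths from $I$ to $T$, stop each at its first vertex in $T$. Send each non-final vertex of a path to its successor, and send every other vertex of $V\setminus T$ to itself. This is a routing.

Conversely, given a routing $\sigma$, start at each $e\in I$ and apply $\sigma$ until $T$ is reached. Since $\sigma$ is injective and its image avoids $I$, no vertex occurs twice, either within one sequence or in two different sequences. The sequences are therefore disjoint directed paths ending in $T$.
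\end{proof}

\subsection{Markets and stable outcomes}

A \emph{market} is a finite bipartite multigraph whose vertices are \emph{sellers} and \emph{buyers} and whose edges are \emph{contracts}. Each agent has a strict preference order on its own contracts and signs at most one. The \emph{degree} of an agent is the number of its contracts.

\begin{definition}
Let $Y$ be a set of contracts. A matching $K\subseteq Y$ is \emph{stable in $Y$} if, for each $x\in Y\setminus K$, the seller or the buyer of $x$ has a contract in $K$ that it prefers to $x$.
\end{definition}

\begin{definition}
The \emph{depth} $\delta(x)$ of a contract $x$ is the number of contracts that its seller prefers to $x$ plus the number that its buyer prefers to $x$.
\end{definition}

Deleting contracts from a market never increases a depth. Deleting a matching that is stable in $Y$ lowers the depth of every remaining contract of $Y$ by at least one.

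\section{Existence and properties of list colourings}\label{sec:main}

Our main result is that the conjecture holds for gammoids.

\begin{theorem}\label{thm:main}
Suppose that $M_1$ and $M_2$ are gammoids. Then
\[
\chi_\ell(M_1,M_2)=\chi(M_1,M_2)=\max\{\chi(M_1),\chi(M_2)\}.
\]
\end{theorem}

To prove Theorem~\ref{thm:main}, we reverse the network of $M_1$ and join it to the network of $M_2$, with one contract for each element of $E$. Every vertex outside the two target sets becomes an intermediary with a buying side and a selling side. It can trade along arcs, or it can stay idle by signing a contract with itself. Let $k=\max\{\chi(M_1),\chi(M_2)\}$. Colourings of $M_1$ and $M_2$ with $k$ colours supply the initial contracts, and we rank these so that all depths are less than $k$.

For each colour, we give every intermediary a fresh idle contract, which one of its sides ranks first and the other ranks last. We then take a stable outcome and delete it from the market. The bound on depths forces this outcome to contain a routing in each network, so its elements form a proper colour class. Stability restores the bound for the next colour.

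\subsection{Online colouring}

The construction never looks ahead. In the \emph{online} problem, colours arrive one at a time. With each colour comes the set of uncoloured elements that are \emph{eligible} for it, and we must decide at once which of them receive it. \citet{LL} studied this problem for one matroid.

\begin{proposition}\label{prop:online}
Suppose that $M_1$ and $M_2$ are $k$-colourable gammoids. Then there is an online strategy that keeps the colouring proper and colours each element no later than the $k$th time it is eligible. Given representations of the two gammoids, the preparation and each round take polynomial time.
\end{proposition}

\subsection{Lists of different sizes}

\citet{BKW} strengthened Galvin's theorem: an edge $uv$ of a bipartite multigraph needs only $\max\{\deg u,\deg v\}$ colours in its list. For a loopless matroid $M$ on $E$, we use the following analogue of the degree:
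\[
\chi_M(e)=\min\{\chi(M/X):\ X\subseteq E\setminus\{e\},\ M/X\text{ is loopless}\}.
\]
Clearly $\chi_M(e)\le\chi(M)$. In a partition matroid, $\chi_M(e)$ is the size of the class of $e$.

\begin{proposition}\label{prop:local}
Suppose that $M_1$ and $M_2$ are gammoids and that
\[
|L(e)|\ge\max\{\chi_{M_1}(e),\chi_{M_2}(e)\}\qquad\text{for every }e\in E.
\]
Then there is a proper colouring from the lists $L$, and it can be found online.
\end{proposition}

For two partition matroids, Proposition~\ref{prop:local} is the theorem of \citet{BKW}.

\section{Colouring without substitutability}\label{sec:beyond}

The fixed-point argument needs rejections to persist when more offers arrive. The following example shows why this cannot be arranged for all matroids.

\begin{example}[Complementarity in $K_4$]
Split the edges of $K_4$ into the paths $I=\{12,23,34\}$ and $J=\{13,14,24\}$. Suppose that all of $J$ is offered, together with a set $X\subseteq I$ that must be accepted. We want the accepted edges to form a forest and the other edges to form a forest too. If $X=\{12\}$, the only solution accepts $\{12,13,24\}$. If $X=\{12,23\}$, the only solution accepts $\{12,23,14\}$. Thus the additional offer of $23$ turns the rejection of $14$ into an acceptance.
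\end{example}

\subsection{A counterexample to the conjecture}

The obstruction is not limited to our method.

\begin{theorem}\label{thm:counter}
For every $k\ge2$, there are a graphic matroid $M_1$ and a partition matroid $M_2$ on $9k^2(k-1)/2$ elements such that
\[
\chi(M_1,M_2)=k\qquad\text{and}\qquad\chi_\ell(M_1,M_2)\ge k+1.
\]
Every component of the graph of $M_1$ is a $K_4$ with some edges replaced by parallel edges.
\end{theorem}

Each component carries two colours through unchanged and forces them to differ. We use the components to carry a whole permutation of $k$ colours around a ring. With identical lists the permutation returns to itself. With suitable lists, drawn from only $k+1$ colours, it returns with two colours exchanged.\footnote{That $K_4$ obstructs common colourings is classical \citep[see][Section 42.6]{Schrijver}. \citet{BS} used copies of $K_4$ to force elements to share a colour when there are two colours. For $k=2$ our component is essentially their device, and we claim no priority for that case. Theorem~\ref{thm:counter} supplies a construction for every $k$.}

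Theorems~\ref{thm:main} and~\ref{thm:counter} together give a maximal domain result.

\begin{corollary}\label{cor:binary}
Let $\mathcal M$ be a class of binary matroids that is closed under isomorphism, minors, direct sums and parallel extensions. Then $\chi_\ell(M_1,M_2)=\chi(M_1,M_2)$ for all loopless $M_1,M_2\in\mathcal M$ on a common ground set if and only if $M(K_4)\notin\mathcal M$.
\end{corollary}

\subsection{Branchings}

A \emph{branching} in a directed graph is a set of arcs that contains no cycle of the underlying graph and has at most one arc entering each vertex. Branchings are the common independent sets of a graphic matroid and a partition matroid, just as in Theorem~\ref{thm:counter}. For these particular pairs, however, the conjecture is true.

\begin{theorem}\label{thm:branchings}
Suppose that the arcs of a directed multigraph can be partitioned into $k$ branchings, and that each arc has a list of $k$ colours. Then the arcs can be coloured from their lists so that every colour class is a branching.
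\end{theorem}

The proof identifies a coefficient of a polynomial with the number of decompositions into arborescences. Interpreting such coefficients as signed counts of colourings is familiar from \citet{EG}, and related determinant identities appear in \citet{Onn}. The sign computation here is the one behind the directed matrix-tree theorem. The proof gives no efficient algorithm.

\section{Conclusion}\label{sec:conclusion}

Galvin's theorem extends to two gammoids with no loss, including its online and local forms. It does not extend to arbitrary pairs of matroids for any $k\ge2$. Among binary matroids, $M(K_4)$ marks the boundary.

Three questions remain. First, the theorem of \citet{DM} holds for all strongly base orderable matroids, and we do not know whether Theorem~\ref{thm:main} does. Our proof uses the network representation throughout. Second, the largest list chromatic number of a pair with $\chi(M_1,M_2)=k\ge2$ now lies between $k+1$ and $2k$, and we have not determined it. Third, it would be useful to have a market proof of Theorem~\ref{thm:branchings}, and with it a polynomial-time algorithm.

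\appendix

\section{Relationship to previous work}\label{app:previous}

The table lists the earlier results known to us for pairs with $\chi(M_1,M_2)=k\ge2$. Its entries are list sizes that suffice, except in the last cell.

\begin{center}\small
\begin{tabular}{p{3.5cm}|p{6.4cm}|p{4.6cm}}
Matroids & Earlier work & This paper\\ \hline\hline
Partition & $k$ \citep{Galvin}; local lists \citep{BKW} & Special cases of Theorem~\ref{thm:main} and Proposition~\ref{prop:local}\\ \hline
Transversal, or generalized partition & $k$ \citep{KP,Guo} & Special cases of Theorem~\ref{thm:main}\\ \hline
Gammoids & $2k-2$ \citep{BSY} & $k$ (Theorem~\ref{thm:main})\\ \hline
Branchings & $2k-1$ \citep{BSY}; $k$ for two arborescences \citep[see][]{KP} & $k$ (Theorem~\ref{thm:branchings})\\ \hline
Arbitrary & $2k$ \citep{ABGK,BG}; $k$ conjectured & $k$ does not suffice (Theorem~\ref{thm:counter})
\end{tabular}
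\end{center}

\section{Proofs}\label{app:proofs}

We begin with two known facts about markets. We then prove one colouring lemma, from which Theorem~\ref{thm:main} and Propositions~\ref{prop:online} and~\ref{prop:local} follow. The proofs of Theorems~\ref{thm:counter} and~\ref{thm:branchings} are independent of this material.

\subsection{Stable outcomes and initial preferences}

The first fact is the theorem of \citet{GS}. We derive it with the operator of \citet{FJTT}.

\begin{lemma}\label{lem:stable}
For every set $Y$ of contracts in a market, a matching that is stable in $Y$ exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
For $Z\subseteq Y$, let $R_S(Z)$ consist of the contracts in $Z$ that are not their seller's favourite in $Z$. Define $R_B(Z)$ in the same way for buyers. Both maps are monotone under inclusion. Order pairs of subsets of $Y$ by putting $(B,S)\sqsubseteq(B',S')$ when $B\subseteq B'$ and $S\supseteq S'$. Then
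\[
\Phi(B,S)=\bigl(Y\setminus R_S(S),\ Y\setminus R_B(B)\bigr)
\]
is isotone. Iterating it from the least pair $(\emptyset,Y)$ reaches a fixed point $(B,S)$ in at most $2|Y|$ steps.

Put $K=B\cap S$. Then $K=S\setminus R_S(S)=B\setminus R_B(B)$, so $K$ is a matching. Let $x\in Y\setminus K$. If $x\notin B$, then $x\in R_S(S)$, and the seller of $x$ has a better contract in $K$. If $x\notin S$, then $x\in R_B(B)$, and the buyer of $x$ has a better contract in $K$.
\end{proof}

The second fact comes from the proof of the theorem of \citet{BKW}.

\begin{lemma}\label{lem:rank}
In any bipartite multigraph, one can choose preferences in polynomial time so that every contract $x$ with ends $p$ and $q$ satisfies $\delta(x)\le\max\{\deg p,\deg q\}-1$.
\end{lemma}

\begin{proof}
We use induction on the number of contracts. Suppose that there is at least one. Discard isolated agents, and name the two sides $P$ and $Q$ so that $|P|\ge|Q|$. We first find a non-empty matching $\mu$ with the following property: if $p\in P$ is covered by $\mu$, then so is every neighbour of $p$.

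Take a maximum matching $\mu_0$. If it covers $Q$, let $\mu=\mu_0$. Otherwise it misses some $p_0\in P$. Let $Q'$ be the non-empty set of vertices of $Q$ that are reachable from $p_0$ by $\mu_0$-alternating paths. By maximality, $\mu_0$ covers $Q'$. Let $\mu$ consist of the edges of $\mu_0$ that meet $Q'$. Their ends in $P$ are also reachable, so all neighbours of those ends lie in $Q'$.

Delete $\mu$ and apply the induction hypothesis. Then restore each contract of $\mu$, ranking it first at its end in $P$ and last at its end $q\in Q$. Its depth is $\deg q-1$. The depth of another contract changes only if its end in $P$ is covered by $\mu$. In that case its depth rises by one, and so do the degrees of both its ends.
\end{proof}

\subsection{The colouring lemma}

A \emph{block structure} for a matroid $M$ on $E$ is a family of gammoids $N$, called \emph{blocks}, with the following properties. Their ground sets $E_N$ partition $E$. Each block has a positive integer $k_N$ such that $N$ is $k_N$-colourable. Any union of independent sets, one from each block, is independent in $M$.

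\begin{lemma}\label{lem:colour}
Fix block structures for $M_1$ and $M_2$. For $e\in E$, let $\kappa(e)$ be the larger of the numbers $k_N$ of the two blocks containing $e$. Then there is an online strategy that keeps the colouring proper and colours each $e$ no later than the $\kappa(e)$th time it is eligible.
\end{lemma}

\begin{proof}
Choose a representation $(V_N,A_N,T_N)$ of each block $N$. Agents created for different blocks are distinct.

\medskip\noindent\emph{The market.}
For each block $N$, create a \emph{gate} $g_v$ for every $v\in V_N$ and a \emph{dispatcher} $d_v$ for every $v\in V_N\setminus T_N$. The sellers are the gates of $M_1$ and the dispatchers of $M_2$. The buyers are the dispatchers of $M_1$ and the gates of $M_2$. There are two kinds of contracts.

Each $e\in E$ is an \emph{element contract} between the gate $g_e$ in its block of $M_1$ and the gate $g_e$ in its block of $M_2$.

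For each block $N$, partition $E_N$ into independent sets $I_1,\dots,I_{k_N}$, some of which may be empty. By Lemma~\ref{lem:routing} they have routings $\sigma_1,\dots,\sigma_{k_N}$. For each $j$ and each $v\in V_N\setminus T_N$, create an \emph{auxiliary contract} between $d_v$ and $g_{\sigma_j(v)}$. Parallel contracts are kept distinct.

Each dispatcher of $N$ has degree exactly $k_N$. Each gate $g_w$ of $N$ has degree at most $k_N$. Indeed, each index $j$ contributes at most one contract to it: either $w\in I_j$, or $w$ has one preimage under $\sigma_j$, or neither, and the first two cases exclude each other.

Choose preferences by Lemma~\ref{lem:rank}. Then $\delta(e)\le\kappa(e)-1$ for every element contract, and every block $N$ satisfies:
\begin{enumerate}
\item[(I1)] Every dispatcher has degree $k_N$, and every gate has degree at most $k_N$.
\item[(I2)] Every auxiliary contract has depth at most $k_N-1$.
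\item[(I3)] Every auxiliary contract joins some $d_v$ to some $g_w$ with $w=v$ or $(v,w)\in A_N$.
\end{enumerate}
We maintain these three properties. Between rounds, the element contracts in the market are exactly the uncoloured elements.

\medskip\noindent\emph{One round.}
Let $U$ be the set of uncoloured elements that are eligible for the current colour.
\begin{enumerate}
\item For every dispatcher $d_v$, add a new auxiliary contract $z_v$ between $d_v$ and $g_v$. Rank it first at $d_v$ and last at $g_v$.
\item Let $Y$ consist of $U$ and all auxiliary contracts. Find a matching $K$ that is stable in $Y$.
\item Give the current colour to $K\cap E$, and delete all of $K$ from the market.
\end{enumerate}

Consider a block $N$ after step 1, and write $k=k_N$. Every dispatcher now has degree $k+1$. An old auxiliary contract has gained one better contract at its dispatcher and none at its gate. A new contract $z_v$ has no better contract at $d_v$ and at most $k$ at $g_v$. Hence
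\begin{equation}\label{eq:depth}
\delta(x)\le k\qquad\text{for every auxiliary contract }x\text{ of }N.
\end{equation}
Step 1 does not change the depth of any element contract, because both its ends are gates and the new contracts are ranked last there.

\medskip\noindent\emph{The matching $K$ covers every dispatcher.}
Let $x$ be the worst contract of a dispatcher $d_v$ of $N$. Exactly $k$ contracts are better at $d_v$. By \eqref{eq:depth}, $x$ is therefore the best contract of its gate. If $x\in K$, then $d_v$ is covered. If not, stability requires an end of $x$ to have a better contract in $K$, and this end must be $d_v$.

\medskip\noindent\emph{The matching $K$ covers every gate that received a new contract.}
The contract $z_v$ is the best contract of $d_v$. So either $z_v\in K$, or stability requires $g_v$ to have a better contract in $K$.

\medskip\noindent\emph{The new colour class is proper.}
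Fix a block $N$. For $v\in V_N\setminus T_N$, let $\sigma(v)=w$, where $g_w$ is the partner of $d_v$ in $K$. Since $K$ is a matching, $\sigma$ is injective and its image avoids $K\cap E_N$. By (I3), which step 1 preserves, $\sigma$ is a routing of $K\cap E_N$. This set is therefore independent in $N$. As this holds for every block, $K\cap E$ is independent in both $M_1$ and $M_2$.

\medskip\noindent\emph{The invariants are restored.}
Every agent that gained a contract in step 1 loses one in step 3, so (I1) holds again. Each remaining auxiliary contract belongs to $Y\setminus K$, so deleting $K$ lowers its depth by at least one. With \eqref{eq:depth}, this gives (I2). Property (I3) is unaffected by deletion.

\medskip\noindent\emph{Every element is coloured in time.}
No round increases the depth of an element contract. If $e$ is eligible and is not coloured, then $e\in Y\setminus K$, and its depth falls by at least one. Its depth starts at no more than $\kappa(e)-1$ and is never negative. Hence $e$ can be eligible and remain uncoloured in at most $\kappa(e)-1$ rounds.
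\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Propositions~\ref{prop:online} and~\ref{prop:local}}

\begin{proof}[Proof of Proposition~\ref{prop:online}]
Apply Lemma~\ref{lem:colour} with each $M_i$ as its own single block and with $k_N=k$. For the running time we may assume that $k\le|E|$. The initial partitions and routings are found by matroid partitioning and maximum flow computations. The preferences are found by Lemma~\ref{lem:rank}. By (I1), the size of the market stays polynomially bounded however many rounds are played. Each round is one application of Lemma~\ref{lem:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\max\{\chi(M_1),\chi(M_2)\}$ and take lists of size $k$. Present the colours in any order, making an uncoloured element eligible for the colours in its list. By Proposition~\ref{prop:online}, every element is coloured. Thus $\chi_\ell(M_1,M_2)\le k$, and \eqref{eq:trivial} completes the proof.
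\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Lemma~\ref{lem:colour}, it is enough to show that every loopless gammoid $M$ has a block structure with $k_N\le\chi_M(e)$ whenever $e\in E_N$. We use the standard decomposition of a matroid by density.

For $k\ge1$, the function $h_k(X)=|X|-k\,r(X)$ is supermodular, so it has a least maximizer $X_k$. Put $X_0=E$. By Edmonds' theorem, $M/X$ is $k$-colourable if and only if $h_k(Y)\le h_k(X)$ for all $Y\supseteq X$. In particular, $M/X_k$ is $k$-colourable. Conversely, if $M/X$ is $k$-colourable, then
\[
h_k(X\cap X_k)\ge h_k(X_k)+h_k(X)-h_k(X\cup X_k)\ge h_k(X_k),
\]
and hence $X_k\subseteq X$. It follows that
\[
E=X_0\supseteq X_1\supseteq\dots\supseteq X_m=\emptyset,\qquad\text{where }m=\chi(M).
\]

For $1\le k\le m$, let $N_k$ be the restriction of $M/X_k$ to $X_{k-1}\setminus X_k$, omitting those that are empty. Each $N_k$ is a $k$-colourable gammoid, and we give it the number $k$. Suppose that $I_k$ is independent in $N_k$ for each $k$. If $I_m\cup\dots\cup I_{k+1}\subseteq X_k$ is independent in $M$, then it remains so when $I_k$ is added, because $I_k$ is independent in $M/X_k$. By downward induction, the whole union is independent in $M$. So the $N_k$ form a block structure.

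Finally, let $e\in X_{k-1}\setminus X_k$, and suppose that $M/X$ is $j$-colourable with $e\notin X$. Then $X_j\subseteq X$, so $e\notin X_j$, and hence $j\ge k$. Therefore $k\le\chi_M(e)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:counter} and Corollary~\ref{cor:binary}}

Fix $k\ge2$. Let $\Gamma$ be the multigraph on the vertices $o,1,2,3$ with the following $3k$ edges. For $i=1,2,3$, there is a bundle $S_i$ of $k-1$ parallel edges between $o$ and $i$. There are also three single edges $12$, $13$ and $23$.

Let $C$ be a set of $k$ colours. Call a colouring of the edges of $\Gamma$ from $C$ \emph{admissible} if every colour class is a forest and the $k$ edges of $S_3\cup\{12\}$ have distinct colours. Parallel edges then have distinct colours, so exactly one colour $\varphi_i\in C$ is missing from $S_i$.

\begin{lemma}\label{lem:gadget}
In every admissible colouring, $\varphi_1\ne\varphi_2$, the edge $13$ has colour $\varphi_1$, and the edge $23$ has colour $\varphi_2$. Conversely, every ordered pair of distinct colours is the pair $(\varphi_1,\varphi_2)$ of some admissible colouring.
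\end{lemma}

\begin{proof}
The $3k$ edges are covered by $k$ forests on four vertices, so every colour class is a spanning tree. The edge $12$ has colour $\varphi_3$. This colour cannot appear in both $S_1$ and $S_2$, since that would create a triangle. Thus $\varphi_3\in\{\varphi_1,\varphi_2\}$, and by symmetry we may assume that $\varphi_3=\varphi_1$.

If $\varphi_2$ were the same colour, its tree would not reach $o$. Hence $\varphi_1\ne\varphi_2$. The tree of colour $\varphi_2$ must reach vertex $2$. It contains neither $12$ nor an edge of $S_2$, so it contains $23$. The tree of colour $\varphi_1$ must reach vertex $3$. It contains neither $23$ nor an edge of $S_3$, so it contains $13$.

For the converse, give colour $\varphi_1$ to $12$, $13$ and one edge of $S_2$. Give colour $\varphi_2$ to $23$, one edge of $S_1$ and one edge of $S_3$. Give each other colour to one remaining edge of each bundle. All classes are trees, and $S_3\cup\{12\}$ has $k$ distinct colours.
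\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{The matroids.}
For every \emph{stage} $t\in\mathbb Z_3$ and every pair $1\le i<j\le k$, take a separate copy $\Gamma(t,i,j)$ of $\Gamma$. Let $M_1$ be the cycle matroid of the disjoint union of these copies. It has $3\binom k2\cdot3k=9k^2(k-1)/2$ elements.

We pass $k$ \emph{wires} through the copies. In $\Gamma(t,i,j)$, wire $i$ has \emph{entrance} $S_1$ and \emph{exit} $13$, and wire $j$ has entrance $S_2$ and exit $23$. Each wire meets $k-1$ copies in each stage. Arrange its copies in a cyclic order: first those of stage $0$, then those of stage $1$, then those of stage $2$.

The partition matroid $M_2$ has two kinds of classes. Each copy contributes the class $S_3\cup\{12\}$. In addition, for each wire and each copy on it, the exit of the wire from that copy forms a class together with its entrance to the next copy. Every edge lies in exactly one class, and every class has $k$ edges.

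\medskip\noindent\emph{The chromatic number is $k$.}
The classes of $M_2$ show that $k$ colours are necessary. Colour $\Gamma(t,i,j)$ admissibly from $\{1,\dots,k\}$ with $(\varphi_1,\varphi_2)=(i,j)$. Every exit of wire $i$ then has colour $i$, and every entrance of wire $i$ has the other $k-1$ colours. The colouring is proper.

\medskip\noindent\emph{Some lists of size $k$ admit no proper colouring.}
Let $Z$ be a set of $k-2$ colours disjoint from $\mathbb Z_3$. Give every edge in stage $t$ the list
\[
C_t=Z\cup\{t,t+1\},
\]
with addition in $\mathbb Z_3$. Suppose that there is a proper colouring from these lists. Its restriction to each copy in stage $t$ is admissible for $C_t$. By Lemma~\ref{lem:gadget}, each wire has a well-defined colour in each of its copies: the colour of its exit, which is also the one colour of $C_t$ missing from its entrance. The two wires in a copy have different colours.

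Suppose that a wire has colour $c$ in one copy and that $c$ belongs to the list of the next copy. The class of $M_2$ joining the two copies excludes $c$ from the next entrance. So the wire has colour $c$ in the next copy too.

It follows that each wire has a constant colour within each stage. Any two wires meet in every stage, so in stage $t$ the $k$ wires have distinct colours and use all of $C_t$. Now
\[
C_t\setminus C_{t+1}=\{t\}\qquad\text{and}\qquad C_{t+1}\setminus C_t=\{t+2\}.
\]
In passing from stage $t$ to stage $t+1$, every wire keeps its colour except the wire of colour $t$. That wire must take the only unused colour, which is $t+2$.

Follow the wire that has colour $0$ in stage $0$. It has colour $2$ in stage $1$, and it keeps colour $2$ in stage $2$. On returning to stage $0$, it has colour $2+2=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
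If $M(K_4)\notin\mathcal M$, then no member of $\mathcal M$ has an $M(K_4)$ minor. A binary matroid with no $M(K_4)$ minor is a gammoid \citep[see][Section 10.4]{Oxley}, so Theorem~\ref{thm:main} applies.

If $M(K_4)\in\mathcal M$, then $\mathcal M$ contains its parallel extension $M(\Gamma)$. It also contains the minor $U_{1,1}$ and hence the parallel extension $U_{1,k}$. Both matroids in Theorem~\ref{thm:counter} are direct sums of these, so they belong to $\mathcal M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:branchings}}

We use the Combinatorial Nullstellensatz of \citet{Alon}. Let $F$ be a real polynomial in variables $x_e$ with total degree $\sum_e t_e$, and suppose that the coefficient of $\prod_e x_e^{t_e}$ is non-zero. If $L(e)$ is a set of more than $t_e$ real numbers for each $e$, then $F$ is non-zero at some point of $\prod_e L(e)$.

\begin{proof}[Proof of Theorem~\ref{thm:branchings}]
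Let $V$ be the vertex set and let $n=|V|$. Add a new root $\rho$. Extend each of the $k$ branchings to a spanning arborescence rooted at $\rho$, by adding a new arc from $\rho$ to each vertex that the branching does not enter. Give the new arcs arbitrary lists of size $k$. It is enough to colour the enlarged arc set $E$, which has $kn$ arcs. Fix an order on $E$ and identify the colours with distinct real numbers.

For an arc $e=(u,v)$, define vectors in $\mathbb R^V$ by $a_e=\mathbf 1_v-\mathbf 1_u$ and $b_e=\mathbf 1_v$, where $\mathbf 1_\rho=0$. For a set $S$ of $n$ arcs, let $a[S]$ and $b[S]$ be the square matrices with these columns. We claim that
\begin{equation}\label{eq:sign}
\det a[S]\,\det b[S]=
\begin{cases}
1&\text{if $S$ is a spanning arborescence rooted at $\rho$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
If two arcs of $S$ have the same head, then $b[S]$ is singular. If $S$ contains a cycle of the underlying graph, then $a[S]$ is singular. Otherwise $S$ is a spanning arborescence. Ordering $V$ so that parents precede their children then makes $a[S]\,b[S]^{\top}$ triangular with unit diagonal. This proves \eqref{eq:sign}.

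Define two $kn\times kn$ matrices $P(x)$ and $Q(x)$ whose columns are indexed by $E$. Their rows come in $k$ groups of $n$, numbered $j=0,\dots,k-1$. In group $j$, column $e$ of $P$ is $x_e^{\,j}a_e$ and column $e$ of $Q$ is $x_e^{\,k-1-j}b_e$. Laplace expansion along the groups gives
\begin{align*}
\det P&=\sum_{\mathbf S}\varepsilon(\mathbf S)\prod_{j=0}^{k-1}\Bigl(\det a[S_j]\prod_{e\in S_j}x_e^{\,j}\Bigr),\\
\det Q&=\sum_{\mathbf S}\varepsilon(\mathbf S)\prod_{j=0}^{k-1}\Bigl(\det b[S_j]\prod_{e\in S_j}x_e^{\,k-1-j}\Bigr).
\end{align*}
Here $\mathbf S=(S_0,\dots,S_{k-1})$ ranges over the ordered partitions of $E$ into sets of size $n$, and $\varepsilon(\mathbf S)=\pm1$ is the same sign in both sums.

The polynomial $F=\det P\cdot\det Q$ is homogeneous of degree $nk(k-1)=|E|(k-1)$. A term of the first sum and a term of the second multiply to a multiple of $\prod_e x_e^{k-1}$ only when their partitions are the same. By \eqref{eq:sign}, the coefficient of this monomial is the number of ordered partitions of $E$ into $k$ spanning arborescences. This number is positive. Hence $F(x)\ne0$ for some choice of $x_e\in L(e)$.

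Consider the arcs with a given colour $c$. A linear dependence among their vectors $a_e$ would also hold among their columns $(a_e,ca_e,\dots,c^{k-1}a_e)$ of $P(x)$, which is impossible. So these arcs contain no cycle. The same argument for $Q(x)$ shows that they have distinct heads. They therefore form a branching.
\end{proof}

\end{document}
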